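\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A short proof of the parameterized Borsuk-Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schick, Simon, Spie\.z and Toru\'nczyk proved that if a compact set
$Z\subset W\times S^m\times\R^m$ carries a mod $2$ homology class lying over
the fundamental class of $W\times S^m$, then its set of antipodal coincidences
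carries one lying over the fundamental class of $W$. Here $W$ is any compact
PL-manifold. We give a short proof of this theorem.

Symmetric squaring and the intersection pairing in \v Cech homology are
replaced by a count of simplices: if a cycle maps finite-to-one and with odd
degree to $W\times S^m$, then its antipodal pairs form a cycle of odd degree
over $W\times\R P^m$.
\end{abstract}

\section{Introduction}

By the Borsuk-Ulam theorem, a continuous map $S^m\to\R^m$ takes the same value
at some two antipodal points. If the map depends on a parameter in a manifold
$W$, one can ask how these coincidences fit together as the parameter varies.

Schick, Simon, Spie\.z and Toru\'nczyk \cite[Theorem 2.4]{SSST}, motivated by
repeated games with incomplete information, answered this question for
multi-valued maps. They replace the graph of a family of maps by any compact set
$Z\subset W\times S^m\times\R^m$ which spans $W\times S^m$ homologically, and
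show that the coincidences span $W$. Their proof, the only earlier one known to
us, constructs a natural symmetric squaring operation in \v Cech homology,
studied further in \cite{Kr}. It then intersects the square of a spanning class
with an anti-diagonal in a relative manifold, and identifies the result by
comparison with a transverse model.

Our proof uses no squaring operation, intersection pairing, duality or
transversality. Near $Z$ we choose a simplicial cycle $N$ which maps
finite-to-one, with odd degree, to $W\times S^m$. The unordered pairs of points
of $N$ lying over antipodal points again form a cycle of odd degree, now over
$W\times\R P^m$. The reason is that a product of two odd numbers is odd and
that $p_1q_1+p_2q_2$ is even whenever $p_1+p_2$ and $q_1+q_2$ are. On the
space of pairs the difference of the two values is a \emph{single-valued} odd
map to $\R^m$, and the usual cap product argument applies to it.

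The closest earlier argument is that of Calegari \cite{Ca}. He uses the same
space of pairs, and the same count of its degree, for a generic smooth map of
odd degree from a closed manifold to $S^m$, without parameters. The point added
here is that, for a finite-to-one map, the construction works on an arbitrary
mod $2$ cycle, with no smoothness and no further genericity. This makes it
applicable to \v Cech classes and to PL parameter spaces with boundary. The cap
product step is the standard argument for single-valued families; see
Jaworowski \cite{Ja}, Dold \cite{Do} and the survey \cite{CJ}. Counting sheets
with multiplicities is familiar from Darbo's weighted maps \cite{Da}; for
Borsuk-Ulam theorems for maps with multiplicity see \cite{HS}.

Section \ref{sec:statement} contains the statement. In Section \ref{sec:pairs}
we prove two routine approximation lemmas and construct the cycle of pairs.
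The theorem is deduced in Section \ref{sec:proof}.

\section{The parameterized Borsuk-Ulam theorem}\label{sec:statement}

All coefficients are $\mathbb{Z}/2$, and $H_*$ is \v Cech homology. The
fundamental class of a compact $d$-manifold $V$, possibly with boundary, is
written $[V]\in H_d(V,\partial V)$.

\begin{definition}
Let $V$ be a compact $d$-manifold, $F$ a space and $X\subset V\times F$ a
compact set. Put $X_\partial=X\cap(\partial V\times F)$. Following \cite{SSST},
$X$ has \emph{property $\Sp$ for $V$} if the projection induces a surjection
$H_d(X,X_\partial)\to H_d(V,\partial V)$.
\end{definition}

Fix a compact PL-manifold $W$ of dimension $k$, boundary allowed, and an
integer $m\ge0$. We write
\[
n=k+m,\qquad E=\R^m,\qquad M=W\times S^m,\qquad \oM=W\times\R P^m .
\]
Let $\tau(w,x)=(w,-x)$, and let $\pi\colon M\to\oM$ be the quotient map.
Regarding $S^m$ as the boundary of the cross-polytope makes $\pi$ a PL double
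covering of compact PL $n$-manifolds.

\begin{definition}
For a compact set $Z\subset M\times E$, its \emph{solution set} is the compact
set
\[
\Sigma(Z)=\{(\pi(v),e)\mid (v,e)\in Z\text{ and }(\tau v,e)\in Z\}
\subset W\times\R P^m\times E .
\]
The \emph{Borsuk-Ulam correspondence} $B(Z)$ is the projection of $\Sigma(Z)$
to $W\times E$.
\end{definition}

\begin{theorem}[Schick, Simon, Spie\.z, Toru\'nczyk]\label{thm:main}
If a compact set $Z\subset W\times S^m\times E$ has property $\Sp$ for
$W\times S^m$, then $\Sigma(Z)$ and $B(Z)$ have property $\Sp$ for $W$.
\end{theorem}

The assertion about $B(Z)$ is \cite[Theorem 2.4]{SSST}. It follows from the one
about $\Sigma(Z)$, which is implicit in the proof given there, because the
projection $\Sigma(Z)\to W$ factors through $B(Z)$.

\begin{remark}
Antipodal solutions have to be identified. For the graph of
$S^2\times S^1\ni(w,x)\mapsto w_1x_1+w_2x_2\in\R$, the solutions $(w,x)$ form a
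torus. It has two points over each $w$ other than the poles, so its projection
to $S^2$ has degree zero mod $2$.
\end{remark}

\section{\v Cech homology and the cycle of antipodal pairs}\label{sec:pairs}

Besides elementary singular homology and cap products, we use the following
textbook facts.
\begin{enumerate}
\item\label{f:cech} On compact polyhedral pairs, \v Cech homology agrees with
simplicial and singular homology. The \v Cech homology of the intersection of
a decreasing sequence of compact pairs is the inverse limit of their homology
groups \cite[Chapters IX, X]{ES}.
\item\label{f:pl} A PL map of compact polyhedra is simplicial after suitable
subdivisions \cite[Chapter 2]{RS}. Sufficiently close maps between compact
polyhedral pairs are homotopic as maps of pairs.
\item\label{f:cover} A double covering of a space $X$ has a characteristic
class in the singular cohomology group $H^1(X)$, natural under pull-back. For
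$S^m\to\R P^m$, the $m$-th power of this class has value $1$ on $[\R P^m]$
\cite[Section 3.2]{Ha}.
\end{enumerate}

Property $\Sp$ obviously passes to larger compact sets. Conversely, it can be
tested on neighborhoods.

\begin{lemma}\label{lem:limit}
Let $F$ be a locally compact polyhedron and $X\subset W\times F$ a compact set.
If every compact polyhedral neighborhood of $X$ has property $\Sp$ for $W$,
then so does $X$.
\end{lemma}

\begin{proof}
Choose such neighborhoods $O_1\supset O_2\supset\cdots$ with intersection $X$.
The preimages of a given class of $H_k(W,\partial W)$ in the groups
$H_k(O_i,(O_i)_\partial)$ form an inverse system of non-empty finite sets. Its
limit is non-empty, and by (\ref{f:cech}) it consists of preimages in
$H_k(X,X_\partial)$.
\end{proof}

\begin{definition}
An \emph{$n$-cycle} is a pair $(N,N_0)$ of finite simplicial complexes, with
$\dim N\le n$ and $\dim N_0\le n-1$, in which every $(n-1)$-simplex not in
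$N_0$ is a face of an even number of $n$-simplices. The sum of all
$n$-simplices then defines $[N]\in H_n(N,N_0)$. A map
$g\colon(N,N_0)\to(V,\partial V)$ to a compact PL $n$-manifold has \emph{odd
degree} if $g_*[N]=[V]$.
\end{definition}

These notions are unaffected by subdivision. A simplicial map has odd degree
exactly when every $n$-simplex of $V$ is the image of an odd number of
$n$-simplices of $N$.

The next lemma is a weak form of PL general position
\cite[Chapter 5]{RS}. We include its proof.

\begin{lemma}\label{lem:finite}
Every map $g_0\colon(N,N_0)\to(M,\partial M)$ from an $n$-cycle is a uniform
limit of finite-to-one PL maps $g\colon(N,N_0)\to(M,\partial M)$.
\end{lemma}

\begin{proof}
By a chart we mean an open subset of $M$ which is PL identified with a convex,
relatively open subset of a closed half-space of $\R^n$. Choose finite covers
$\mathcal U_n,\dots,\mathcal U_0$ of $M$ by charts, in this order. Take
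$\mathcal U_n$ of mesh as small as desired, and $\mathcal U_{j-1}$ so fine that
each of its members, together with all members meeting it, lies in one member
of $\mathcal U_j$. Subdivide $N$ so that $g_0$ maps each simplex into a member
of $\mathcal U_0$.

Put $g=g_0$ on the vertices. We extend $g$ over the $j$-simplices $s$, for
$j=1,\dots,n$, keeping $g(s)\cup g_0(s)$ inside a member of $\mathcal U_j$. By
induction, $g(\partial s)\cup g_0(s)$ lies in some $U\in\mathcal U_j$. In the
coordinates of $U$, the map $g$ is affine and injective on each simplex of a
subdivision of $\partial s$. The images span finitely many affine subspaces of
dimension at most $j-1<n$. Pick a point of $U$ outside them. If $s\subset N_0$,
pick it in $\partial M$, which is possible because then $j-1<n-1$. Send the
barycenter of $s$ to this point and extend conically. The extension is affine
and injective on each cone simplex. It maps $s$ into $U$, and into
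$\partial M$ if $s\subset N_0$.
\end{proof}

We come to the main step. Given $g\colon N\to M$, put
\[
Y=\{(a,b)\in N\times N\mid g(b)=\tau g(a)\}.
\]
Interchanging $a$ and $b$ is a free involution of $Y$. Let $\oY$ be the
quotient, whose points we write as unordered pairs $\{a,b\}$, and let
\[
h\colon\oY\to\oM,\quad h\{a,b\}=\pi g(a),\qquad \oY_0=h^{-1}(\partial\oM).
\]

\begin{proposition}\label{prop:pairs}
Let $(N,N_0)$ be an $n$-cycle and $g\colon(N,N_0)\to(M,\partial M)$ a
finite-to-one PL map of odd degree. Then $(\oY,\oY_0)$, suitably triangulated,
is an $n$-cycle, and $h$ has odd degree.
\end{proposition}

\begin{proof}
Subdivide $N$ and $\oM$ so that $\pi g$ is simplicial, and lift the
triangulation of $\oM$ to $M$. Then $g$ and $\tau$ are simplicial, and each
simplex $\sigma$ of $M$ is disjoint from $\tau\sigma$. Being finite-to-one, $g$
is injective on every simplex. So for any simplices $s,s'$ of $N$ with
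$g(s')=\tau g(s)$, the set
\[
\langle s,s'\rangle=\{\{a,b\}\in\oY\mid a\in s,\ b\in s'\}
\]
is mapped homeomorphically by $h$ onto the simplex $\pi g(s)$. These sets
triangulate $\oY$ and make $h$ simplicial. The faces of $\langle s,s'\rangle$
are the $\langle r,r'\rangle$ with $r\subset s$ and $r'\subset s'$. In
particular, $\dim\oY\le n$ and $\dim\oY_0\le n-1$.

Let $\langle r,r'\rangle$ be an $(n-1)$-simplex not in $\oY_0$. Then $g(r)$ is
not contained in $\partial M$, so it is a face of exactly two $n$-simplices
$\sigma_1,\sigma_2$. Every $n$-simplex containing $r$ maps onto one of them;
let $p_i$ be the number that map onto $\sigma_i$. Likewise, let $q_i$ be the
number of $n$-simplices containing $r'$ that map onto $\tau\sigma_i$. Neither
$r$ nor $r'$ lies in $N_0$, so $p_1\equiv p_2$ and $q_1\equiv q_2$ mod $2$. The
number of $n$-simplices of $\oY$ containing $\langle r,r'\rangle$ is therefore
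\[
p_1q_1+p_2q_2\equiv0\pmod 2 .
\]
Thus $(\oY,\oY_0)$ is an $n$-cycle.

Finally, let $\sigma$ be an $n$-simplex of $M$. A simplex of $\oY$ over
$\pi(\sigma)$ amounts to a choice of one simplex of $N$ over $\sigma$ and one
over $\tau\sigma$. Each choice can be made in an odd number of ways, so $h$ has
odd degree.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may treat the components of $W$ separately, so let $W$ be connected. Let $O$
be a compact polyhedral neighborhood of $\Sigma(Z)$ in $\oM\times E$, with
interior $O^\circ$. By Lemma \ref{lem:limit} it suffices to find a singular
cycle of $(O,O_\partial)$ whose projection to $W$ represents $[W]$.

\smallskip\emph{A cycle near $Z$.}
As $Z'$ runs through the compact neighborhoods of $Z$, the compact sets
$\Sigma(Z')$ decrease to $\Sigma(Z)$. Fix $Z'$ with
$\Sigma(Z')\subset O^\circ$, and a compact polyhedron $Q\supset Z$ in the
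interior of $Z'$. Since $Q$ has property $\Sp$ for $M$, some simplicial cycle
$z$ of $(Q,Q_\partial)$ projects to $[M]$. The simplices of $z$ and of
$\partial z$ span an $n$-cycle $(N,N_0)$. Its projection $g_0\colon N\to M$ has
odd degree. Let $f\colon N\to E$ be the other projection.

By Lemma \ref{lem:finite} and (\ref{f:pl}), we can replace $g_0$ by a
finite-to-one PL map $g\colon(N,N_0)\to(M,\partial M)$ so close to it that $g$
has odd degree and
\[
(g(a),f(a))\in Z'\quad\text{for all }a\in N .
\]
Form $Y$ and $h\colon\oY\to\oM$ from $g$. Let $t\in H^1(\oM)$ be the class of
the covering $\pi$. By (\ref{f:cover}), $t^m\frown[\oM]$ is the class of
$W\times\{\mathrm{pt}\}$, and by Proposition \ref{prop:pairs},
$h_*[\oY]=[\oM]$. Hence
\begin{equation}\label{eq:cap}
(\pr_W\circ h)_*\bigl(h^*t^m\frown[\oY]\bigr)
=(\pr_W)_*\bigl(t^m\frown[\oM]\bigr)=[W].
\end{equation}

\smallskip\emph{Moving the cap product into $O$.}
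Define $\psi\colon\oY\to\oM\times E$ and two open subsets of $\oY$ by
\begin{gather*}
\psi\{a,b\}=\bigl(h\{a,b\},\tfrac12(f(a)+f(b))\bigr),\\
U=\{\{a,b\}\in\oY\mid f(a)\ne f(b)\},\qquad U'=\psi^{-1}(O^\circ).
\end{gather*}
If $\{a,b\}\in\oY$ and $f(a)=f(b)=e$, then $(g(a),e)$ and $(\tau g(a),e)$ lie
in $Z'$, so $\psi\{a,b\}\in\Sigma(Z')\subset O^\circ$. Thus $\oY=U\cup U'$.

The covering $Y\to\oY$ is the pull-back of $\pi$ along $h$, so its class is
$h^*t$. Over $U$ it is also a pull-back of $S^{m-1}\to\R P^{m-1}$, by means of
the equivariant map
\[
(a,b)\longmapsto\frac{f(a)-f(b)}{|f(a)-f(b)|}.
\]
Since $H^m(\R P^{m-1})=0$, the class $h^*t^m$ vanishes on $U$. (If $m=0$, then
$U$ is empty.) It is therefore represented by a singular cocycle $c$ which
vanishes on all simplices in $U$.

Represent $[\oY]$ by a singular cycle $y$ of $(\oY,\oY_0)$, subdivided until
each of its simplices lies in $U$ or in $U'$. The simplices in $U$ contribute
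nothing to $c\frown y$. So $c\frown y$ is a chain in $U'$, and its boundary
$c\frown\partial y$ lies in $\oY_0$. Its image under $\psi$ is thus a cycle of
$(O,O_\partial)$. As $\pr_W\circ\psi=\pr_W\circ h$, this cycle projects to
$[W]$ by \eqref{eq:cap}.
\end{proof}

\begin{remark}
The version for relative PL-manifolds, mentioned in \cite[Section 2]{SSST},
follows formally. Let $(W,W_0)$ be a compact pair with $W\setminus W_0$ a PL
$k$-manifold without boundary, and let $Z$ carry a class projecting to the
fundamental class of $(W,W_0)\times S^m$. Exhaust $W\setminus W_0$ by compact
PL $k$-manifolds $W_i$, each in the interior of the next, and put
$A_i=W\setminus W_i^\circ$. By strong excision \cite[Chapter X]{ES}, the part
of $Z$ over $W_i$ has property $\Sp$ for $W_i\times S^m$. Theorem
\ref{thm:main} and excision then show that each map
\[
H_k\bigl(\Sigma(Z),\Sigma(Z)\cap\pr_W^{-1}(A_i)\bigr)\to H_k(W,A_i)
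\]
is onto. These are continuous homomorphisms of compact groups, so their inverse
limit is onto as well. This is the assertion for $(W,W_0)$.
\end{remark}

\begin{remark}
The method of \cite{SSST} also assigns to each spanning class of $Z$ a
canonical spanning class of $B(Z)$, compatibly with restriction to
submanifolds. This is not part of Theorem \ref{thm:main}, and we make no such
claim for the class obtained above.
\end{remark}

\end{document}
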